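\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Diagonals of surfaces and elementary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth variety $X$ has the diagonal property (D) if a section of a
vector bundle of rank $\dim(X)$ cuts out the diagonal of $X\times X$.
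We give a short proof of the theorem of Pragacz, Srinivas and Pati on
(D) for surfaces.

The main step is a one-line identity, which shows that (D) survives the
blow-up of a point. It holds in any dimension, and it removes a
hypothesis on the Picard group from the theorem. The negative results
come from the Cayley--Bacharach condition for a single point. Neither
duality on $X\times X$ nor the Picard scheme is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Global equations for the {\it diagonal} of a variety are useful in
intersection theory and in the study of coherent sheaves. When they are
given by a section of a vector bundle of the expected rank, the class of
the diagonal is a top Chern class, and its structure sheaf has a Koszul
resolution. Projective spaces and Grassmannians are the familiar cases.

We begin with an example that contains the main idea of this note. The
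diagonal of the affine plane has the equations $t_1-t_1'$, $t_2-t_2'$.
Blow up the origin, and work in the chart $t_1=u$, $t_2=uv$. Then
$$
(t_1-t_1',\ t_2-t_2')=(u-u')\cdot(1,v)+(v-v')\cdot(0,u')\,.
$$
So the old equations, written in the new frame $(1,v)$, $(0,u')$, are
the equations of the diagonal of the blow-up.

\smallskip

Throughout, varieties are irreducible and defined over an algebraically
closed field $k$, and points are closed. Following \cite{PSP}, we say
that a smooth variety $X$ of dimension $n$ has the {\it diagonal
property} (D) if the diagonal $\Delta\subset X\times X$ is the zero
scheme of a section of a rank $n$ vector bundle. We shall prove the
following.

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface over $k$.
\begin{enumerate}
\item[(a)] Some smooth projective surface with a birational morphism to
$X$ has (D).
\item[(b)] If $X$ has (D), then so does every smooth projective surface
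with a birational morphism to $X$.
\item[(c)] $X$ has (D) if its birational class contains a ruled surface,
a product of two curves, an abelian surface, a K3 surface with two
disjoint smooth rational curves, an elliptic surface with a section, or
(for $k=\C$) an Enriques or a hyperelliptic surface.
\item[(d)] If $\Pic(X)=\Z$ and the ample generator has a nonzero
section, then $X$ has (D) only if $X\cong\bP^2$. Hence neither a general
algebraic K3 surface nor a general surface of degree $\geq4$ in $\bP^3$
has (D).
\end{enumerate}
\end{theorem}

This is Theorem~1 of Pragacz, Srinivas and Pati \cite{PSP}, except that
their part (b) assumes $\Pic(X)$ to be finitely generated. As in their
proofs, the rational curves in (c) are smooth (see Remark~\ref{k3}), and
``general'' in (d) refers to surfaces whose Picard group is generated by
the polarization. Later papers treat (D) for abelian varieties
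\cite{Deb}, symmetric powers and Hilbert schemes of curves \cite{BS},
\cite{MN}, and flag bundles \cite{KP}. We know of no proof of
Theorem~\ref{main} other than the original one.

Call a line bundle {\it acyclic} if all its cohomology groups vanish
(``cohomologically trivial'' in \cite{PSP}). The original proof rests on
an equivalence: a surface with finitely generated Picard group has (D)
if and only if it carries an acyclic line bundle
\cite[Theorem~4 and Lemma~1]{PSP}. The ``if'' direction is a quick
application of Serre's construction, and we keep it. The ``only if''
direction is needed there for (b) and (d). It uses the Picard scheme,
and an identification, by duality on $X\times X$, of an obstruction map
with the Serre pairings of $X$. We do without this direction.

\begin{itemize}
\item Part (b) follows from the identity above, with no cohomology. In
fact (D) is stable under blowing up points on any smooth variety
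(Proposition~\ref{blow}), which we have not seen noted before. The
change of frame is an elementary transformation in the sense of Maruyama
\cite{Ma}.
\item Part (d) follows by looking at one slice $X\times\{x\}$ at a time,
where the obstruction is the Cayley--Bacharach condition for one point
(cf.\ \cite{GH}).
\item For Enriques surfaces, one divisor class of square $-2$ replaces
the analysis of half pencils, Kodaira fibers and special surfaces.
\end{itemize}

The idea for (a), and the line bundles used for ruled, abelian, K3 and
hyperelliptic surfaces, are those of \cite{PSP}. One induction now gives
both (a) and the acyclic line bundles on curves.

The argument for (d) does not depend on the dimension, so it also proves
Theorem~2 of \cite{PSP}:

\begin{theorem}\label{fano}
Let $X$ be a smooth projective variety with (D), whose Picard group is
generated by an ample line bundle $\O(1)$ with a nonzero section. Then
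$\omega_X\cong\O(-r)$ with $r\geq2$.
\end{theorem}

No result of \cite{PSP} is used in the proofs of these theorems. The
affine and topological questions studied there are not considered here.

\section{General facts about (D)}

We write $p_1,p_2$ for the projections of a product, and
$\M\boxtimes\N$ for $p_1^*\M\otimes p_2^*\N$. The ideal sheaf $\I$ of
the diagonal satisfies $\I/\I^2\cong\Omega^1_X$. Two consequences will
be used. First, if $t_1,\dots,t_n$ are local coordinates at $x$, then
the differences $t_i-t_i'$ minimally generate $\I$ at $(x,x)$; here and
below, unprimed functions come from the first factor, and primed ones
from the second. Second, if a section of a rank $n$ bundle $\E$ has zero
scheme $\Delta$, then $\E^*_{|\Delta}\cong\I/\I^2$, and so
\begin{equation}\label{det}
\det(\E)_{|\Delta}\cong\omega_X^{-1}\,.
\end{equation}

\subsection{Blowing up a point}

\begin{proposition}\label{blow}
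Let $f:Y\to X$ be the blow-up of a point $x$ on a smooth variety of
dimension $n$. If $X$ has (D), then so does $Y$.
\end{proposition}

\begin{proof}
Let $s$ be a section of a rank $n$ bundle $\E$ with zero scheme
$\Delta_X$, and let $(\F,\sigma)$ be the pull-back of $(\E,s)$ to
$Y\times Y$. Let $E\subset Y$ be the exceptional divisor, and put
$W=Y\times E$. On $X\times\{x\}$, the zero scheme of $s$ is the reduced
point $(x,x)$. So the zero scheme of $\sigma_{|W}$ is $E\times E$, a
Cartier divisor on $W$. Dividing $\sigma_{|W}$ by local equations of
this divisor, we obtain a line subbundle $\Lambda\subset\F_{|W}$
containing $\sigma_{|W}$. Put
$$
\F'=\ker\bigl(\F\to\F_{|W}/\Lambda\bigr)\,.
$$
If $w$ is a local equation of $W$, and $b_1,\dots,b_n$ is a local frame
of $\F$ such that $b_1$ spans $\Lambda$ along $W$, then
$b_1,wb_2,\dots,wb_n$ is a frame of $\F'$. Thus $\F'$ is a vector bundle
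of rank $n$, and $\sigma$ is a section of it. We claim that this section
has zero scheme $\Delta_Y$.

Outside $W$ this is clear, since there $\F'=\F$, and $f$ is an
isomorphism over $X\setminus\{x\}$. The set $W\setminus(E\times E)$
misses $\Delta_Y$, and $\sigma$ has no zeros on it, even as a section of
$\F$. It remains to consider a point $(y,y')\in E\times E$.

Choose local coordinates $t_1,\dots,t_n$ at $x$ such that the hyperplane
of $E\cong\bP^{n-1}$ defined by $t_1$ contains neither $y$ nor $y'$.
Then both points lie in the chart
$$
t_1=u\,,\qquad t_i=uv_i\quad(i\geq2)\,,
$$
and $u'$ is an equation of $W$. The components of $s$ and the functions
$t_i-t_i'$ are two minimal systems of generators of the same ideal at
$(x,x)$. Hence $s=\sum(t_i-t_i')e_i$ in a suitable local frame
$e_1,\dots,e_n$ of $\E$. Pulling back, we get
$$
\sigma=(u-u')\Bigl(e_1+\sum_{i\geq2}v_ie_i\Bigr)
+\sum_{i\geq2}(v_i-v_i')\,u'e_i\,.
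$$
Setting $u'=0$ shows that $b_1=e_1+\sum_{i\geq 2} v_ie_i$ spans
$\Lambda$. So $b_1,u'e_2,\dots,u'e_n$ is a frame of $\F'$, in which
$\sigma$ has the components $u-u'$ and $v_i-v_i'$. If $y\neq y'$, one of
the $v_i-v_i'$ is nonzero at $(y,y')$. If $y=y'$, the components
generate the ideal of $\Delta_Y$, because $u$ and the $v_i-v_i(y)$ are
local coordinates at $y$.
\end{proof}

\subsection{A sufficient condition for (D)}

The next statement is \cite[Theorem~4(ii)]{PSP}. Its proof is Serre's
construction \cite{Se}.

\begin{lemma}\label{serre}
A smooth projective surface with an acyclic line bundle $\M$ has (D).
\end{lemma}

\begin{proof}
Put $\L=\M\boxtimes(\omega_X\otimes\M^{-1})$. By the K\"unneth formula,
$H^2(X\times X,\L)=0$. As $\Delta$ is smooth of codimension $2$, we have
$\underline{\Hom}(\I,\L)=\L$ and
$$
\underline{\Ext}^1(\I,\L)\cong\underline{\Ext}^2(\O_\Delta,\L)
\cong\det(\I/\I^2)^{-1}\otimes\L_{|\Delta}\cong\O_\Delta
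$$
(cf.\ \cite[III, \S7]{Ha}). This sheaf is locally generated by the class
of the Koszul sequence $0\to\O\to\O^2\to\I\to0$. The local-to-global
exact sequence
$$
\Ext^1(\I,\L)\to H^0(\O_\Delta)\to H^2(X\times X,\L)=0
$$
gives an extension $0\to\L\to\F\to\I\to0$ whose class maps to $1$.
Locally it is a unit multiple of the Koszul class, so $\F$ is locally
free of rank $2$. The map $\F\to\I\subset\O$ is a section of $\F^*$ with
zero scheme $\Delta$.
\end{proof}

\subsection{A necessary condition for (D)}

The following is the one-point case of the classical Cayley--Bacharach
theorem for vector bundles (cf.\ \cite{GH}). We include a proof valid in
any characteristic.

\begin{lemma}\label{cb}
Let $\V$ be a rank $n$ bundle on a smooth projective variety $X$ of
dimension $n$. If a reduced point $x$ is the zero scheme of a section of
$\V$, then all sections of $\omega_X\otimes\det\V$ vanish at $x$.
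\end{lemma}

\begin{proof}
The Koszul resolution
$$
0\to\det\V^*\to\cdots\to\V^*\to\O_X\to k(x)\to0
$$
has a class $\kappa\in\Ext^n(k(x),\det\V^*)$. Its localization at $x$ is
nonzero, the resolution being minimal there. Its pull-back along
$\O_X\to k(x)$ is zero, since $\kappa$ is the coboundary of a class in
$\Ext^{n-1}(\I_x,\det\V^*)$.

Suppose that $t:\det\V^*\to\omega_X$ is an isomorphism at $x$. Then
$t\circ\kappa$ is a nonzero element of the kernel of
\begin{equation}\label{dual}
\Ext^n(k(x),\omega_X)\to\Ext^n(\O_X,\omega_X)\,.
\end{equation}
But (\ref{dual}) is Serre dual to the isomorphism
$H^0(\O_X)\to H^0(k(x))$, a contradiction.
\end{proof}

\section{Results for surfaces}

Surfaces and base curves in this section are smooth and projective.

\subsection{(D) and birational morphisms}

A birational morphism of surfaces is a composition of blow-ups of points
\cite[V, \S5]{Ha}. So Proposition~\ref{blow} proves
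Theorem~\ref{main}(b). Part (a) follows from Lemma~\ref{serre} and the
next lemma.

\begin{lemma}\label{acyc}
Every smooth projective curve carries an acyclic line bundle. Every
surface carries one after finitely many blow-ups of points.
\end{lemma}

\begin{proof}
By Serre vanishing, there is a line bundle $\L$ without higher
cohomology. If $h^0(\L)>0$, choose a point $x$ at which some section is
nonzero. Let $f$ be the blow-up of $x$, with exceptional divisor $E$ (on
a curve, $f$ is the identity and $E=x$). Then $f^*\L$ has the same
cohomology as $\L$, by \cite[V, 3.4]{Ha} and the projection formula. In
the sequence
$$
0\to f^*\L(-E)\to f^*\L\to\O_E\to0\,,
$$
the sheaf $\O_E$ has no higher cohomology, and $H^0(f^*\L)$ maps onto
$H^0(\O_E)=k$. So $f^*\L(-E)$ has no higher cohomology, and its $h^0$ is
$h^0(\L)-1$. Repeat until no sections are left.
\end{proof}

We turn to (c). In \S\S\ref{ruled}--\ref{ell} we exhibit an acyclic line
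bundle on each kind of surface involved; these surfaces then have (D) by
Lemma~\ref{serre}.

\subsection{Ruled surfaces and products}\label{ruled}

On $\bP^2$, take $\O(-1)$. If $\A$ is acyclic on a curve $B$, its
pull-back to a $\bP^1$-bundle over $B$ is acyclic by the projection
formula. Its pull-back to a product $B\times C$ is acyclic by the
K\"unneth formula.

\subsection{Abelian, K3, Enriques and hyperelliptic surfaces}

In the first three cases $K_X$ is numerically trivial. By Riemann--Roch
and Serre duality, $\O_X(D)$ is then acyclic as soon as
\begin{equation}\label{test}
D^2=-2\chi(\O_X)\qquad\text{and}\qquad|D|=|K_X-D|=\emptyset\,.
\end{equation}

\smallskip\noindent
{\it Abelian surfaces.} Here $K_X=0$ and $\chi(\O_X)=0$. Any nonzero
class $D\in\Pic^0(X)$ satisfies (\ref{test}), since a numerically
trivial effective divisor is zero.

\smallskip\noindent
{\it K3 surfaces.} Here $K_X=0$ and $\chi(\O_X)=2$. Let $R_1,R_2$ be
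disjoint smooth rational curves. By adjunction $R_i^2=-2$, so $R_i$ is
the only member of $|R_i|$. Hence $D=R_1-R_2$ satisfies (\ref{test}).

\smallskip\noindent
{\it Complex Enriques surfaces.} Here $H^1(\O_X)=H^2(\O_X)=0$, and
$\Pic(X)$ modulo torsion is the lattice $U\oplus E_8(-1)$, with $U$ the
hyperbolic plane \cite[VIII, \S15]{BPV}. So there is a class $D$ with
$D^2=-2$. If it fails (\ref{test}), then there is an effective divisor
of square $-2$, and one of its components $R$ has $R^2<0$. By adjunction
$R\cong\bP^1$. Thus $H^i(\O_X)\to H^i(\O_R)$ is bijective for all $i$,
and $\O_X(-R)$ is acyclic. (Both kinds of line bundle are known: see
\cite[Proposition~2.1]{BN} for the first, and
\cite[Proposition~8]{PSP} for the second.)

\smallskip\noindent
{\it Complex hyperelliptic surfaces.} As in \cite{PSP}, we allow
$X=(E\times C)/G$, where $C$ is any curve of positive genus, and the
finite group $G$ acts on $C$ and, faithfully by translations, on the
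elliptic curve $E$. The quotient map $q:E\times C\to X$ is \'etale.
Choose $e\in E$ with $|G|\,e\neq0$. The divisor
$\sum_{g\in G}([e+g]-[g])$ on $E$ has degree $0$ and is not principal,
so its line bundle $\A$ is acyclic. It is a pull-back from $E/G$. Since
$X$ maps to $E/G$, we get $p_1^*\A=q^*\M$ for a line bundle $\M$ on $X$.
Now $q^*\M$ is acyclic by the K\"unneth formula, and $\M$ is a direct
summand of $q_*q^*\M$. So $\M$ is acyclic.

\subsection{Elliptic fibrations}\label{ell}

Let $f:X\to B$ be an elliptic fibration with a section $S\subset X$. We
claim that $H^0(\O_F(-S))=0$ for every fiber $F$. We follow the usual
argument for numerically connected divisors (cf.\ \cite[II, \S12]{BPV}).
It uses Zariski's lemma \cite[Chapter~2]{Ba}: a divisor $D$ supported on
$F$ has $D^2\leq0$, with equality only for rational multiples of $F$.

Let $D$ be maximal among the divisors with $0\leq D\leq F$ and
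$H^0(\O_D(-S))=0$. Suppose that $D\neq F$. We have
$$
(D+S)\cdot(F-D)=-D^2+S\cdot(F-D)\,.
$$
Both terms on the right are nonnegative. If the first is zero, then
$D=\lambda F$ with $\lambda<1$, and the second is $1-\lambda>0$. So some
component $C$ of $F-D$ has $(D+S)\cdot C>0$. The sequence
$$
0\to\O_C(-D-S)\to\O_{D+C}(-S)\to\O_D(-S)\to0
$$
now gives $H^0(\O_{D+C}(-S))=0$, against maximality. This proves the
claim.

By flatness $\chi(\O_F(-S))=-1$, so $h^1(\O_F(-S))=1$ for every $F$. By
Grauert's theorem \cite[III, 12.9]{Ha}, $\N=R^1f_*\O_X(-S)$ is a line
bundle, and the other direct images vanish. With $\A$ acyclic on $B$, we
get
$$
H^i\bigl(X,\O_X(-S)\otimes f^*(\A\otimes\N^{-1})\bigr)=H^{i-1}(B,\A)=0
\qquad\text{for all }i\,.
$$

\subsection{Passing to a minimal model}

We recall the theorem on minimal models of surfaces, which holds in all
characteristics (see \cite[Chapters~10--13]{Ba} and
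\cite[Theorem~2.1]{Mo}).

\begin{enumerate}
\item[(M)] {\it Every surface has a birational morphism to a surface
$X_0$ which is $\bP^2$, or is a $\bP^1$-bundle over a curve, or has nef
canonical class. In the last case, every birational map from a surface
to $X_0$ is a morphism.}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $X$ be birational to a surface $Z$ of the list, and let $X\to X_0$
be as in (M). By (b), it is enough to prove (D) for $X_0$. By
\S\ref{ruled}, we may assume that $K_{X_0}$ is nef. Then there is a
birational morphism $g:Z\to X_0$, and $K_Z=g^*K_{X_0}+R$, where $R$ is
effective and its components are the curves contracted by $g$. If $F$ is
a fiber of a map from $Z$ onto a curve, then
$$
K_Z\cdot F\geq R\cdot F\geq0\,.
$$
This excludes ruled surfaces, for which we could take $Z=B\times\bP^1$
and $K_Z\cdot F=-2$.

If $Z$ is elliptic with a section, then $K_Z\cdot F=0$, so $R\cdot F=0$.
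Thus $g$ contracts only curves in fibers, and the fibration factors
through $X_0$. So $X_0$ is elliptic with a section, and \S\ref{ell}
applies.

In the remaining cases, $K_Z$ is numerically trivial, or $Z$ is an
\'etale quotient of a product of curves of positive genus. So $K_Z$ is
nef, and $Z$ has no $(-1)$-curves. Hence $X_0\cong Z$, which we have
already treated.
\end{proof}

\section{Varieties with cyclic Picard group}

\begin{proof}[Proof of Theorem~\ref{fano}]
Let a section of $\E$ cut out the diagonal as in (D). The restriction of
$\det\E$ to $X\times\{x\}$ is $\O(a)$ for some $a$. This integer does
not depend on $x$, since Hilbert polynomials are constant in flat
families. The seesaw theorem \cite[\S5]{Mu} says that a line bundle
which is trivial on every $X\times\{x\}$ is a pull-back by $p_2$. Hence
$\det\E\cong\O(a)\boxtimes\O(b)$ for some $b$, and
$\omega_X\cong\O(-a-b)$ by (\ref{det}).

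Apply Lemma~\ref{cb} to the restriction of $\E$ to $X\times\{x\}$. It
shows that all sections of $\omega_X\otimes\O(a)=\O(-b)$ vanish at $x$.
As $x$ is arbitrary, $H^0(\O(-b))=0$. But $\O(m)$ has a nonzero section
for each $m\geq0$, so $b\geq1$. By symmetry $a\geq1$, and so
$r=a+b\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Suppose that $X$ has (D). By Theorem~\ref{fano}, $K_X$ is not nef. Since
$\Pic(X)=\Z$, all curves on $X$ have positive square, so $X$ is neither
a blow-up nor a $\bP^1$-bundle. By (M), $X\cong\bP^2$.

Now let $X$ be a K3 surface, or a surface of degree $\geq4$ in $\bP^3$,
whose Picard group is generated by the polarization. (Over $\C$, this
holds for very general $X$ by Noether--Lefschetz theory.) The generator
has a nonzero section, by Riemann--Roch in the K3 case. Also $K_X$ is
nef, so $X\not\cong\bP^2$. Hence (D) fails.
\end{proof}

We end with two remarks, neither of which was used above.

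\begin{remark}\label{conv}
The proof of Lemma~\ref{cb}, with $x$ varying, also recovers the ``only
if'' direction \cite[Theorem~4(i)]{PSP}. Let $X$ be smooth and proper of
dimension $n$, let $\E$ realize (D), and suppose that
$\det\E^*=\M\boxtimes\N$. Then $\M\otimes\N=\omega_X$ by (\ref{det}).
The Koszul resolution gives morphisms
$\O\to\O_\Delta\to(\M\boxtimes\N)[n]$ in the derived category, with zero
composition. Tensoring with $p_1^*\N$ and applying $Rp_{2*}$, we obtain
$$
Rp_{2*}p_1^*\N\stackrel{\rho}{\longrightarrow}\N
\stackrel{\varphi}{\longrightarrow}R\Gamma(X,\omega_X)[n]\otimes\N\,,
\qquad\varphi\circ\rho=0\,.
$$
Followed by the trace, $\varphi$ is an endomorphism of $\N$. By base
change, its value at $x$ is given by the image under (\ref{dual}) of the
Koszul class of the slice $X\times\{x\}$, so it is nonzero. Thus
$\varphi$ has a left inverse, and $\rho=0$. On cohomology, $\rho$ is the
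restriction $H^i(X\times X,p_1^*\N)\to H^i(\Delta,\N)$, which is
surjective. So $\N$ is acyclic, and so is its Serre dual $\M$.
\end{remark}

\begin{remark}\label{k3}
The smoothness of the two rational curves in (c) is assumed in
\cite[Proposition~6]{PSP}, though not repeated in Theorem~1 there. It
cannot be dropped. A complex K3 surface with Picard lattice $U(3)$ has an
elliptic fibration with irreducible fibers, and its singular fibers are
disjoint rational curves. Every line bundle on it has Euler
characteristic $\equiv2\pmod3$, so none is acyclic. Since its Picard
group is discrete, the seesaw theorem and Remark~\ref{conv} show that
(D) fails.
\end{remark}

\end{document}
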